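\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Class}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Newton's algorithm without genericity]{Global and quadratic convergence of a damped Newton algorithm for generated Jacobian equations, without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

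\begin{document}

\begin{abstract}
Gallou\"et, M\'erigot and Thibert proved that a damped Newton algorithm solves semi-discrete generated Jacobian equations at an unspecified linear rate, under genericity, continuity and connectedness assumptions. We add a safeguard to the algorithm and remove these assumptions. For $N$ target points and any bounded density, the error $\eps$ is reached after $O(N^3\log(NL/\eps))$ linear systems, where $L$ is a Lipschitz constant of the mass function. For $\Class^{1,1}$ generating functions and densities of bounded variation, we show that the mass function is locally a difference of convex functions. We deduce that the convergence is quadratic for almost every choice of target masses. Under connectedness it is superlinear for every choice, with an error $e^{-ck\log k}$ after $k$ iterations, and this order is sharp. No Ma--Trudinger--Wang condition is used.
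\end{abstract}

\maketitle

\section{Introduction}

We study the speed at which Newton's method solves \emph{generated Jacobian equations}. This class of equations, due to Trudinger \cite{Tru}, contains the Monge--Amp\`ere equations of optimal transport and the near-field problems of non-imaging optics. In the semi-discrete case, the data are a probability density $\rho$ on a compact set $X\subset\R^d$, masses $\nu_1,\dots,\nu_N$ located at points $y_1,\dots,y_N$, and a generating function $G(x,y,v)$ which decreases with $v$. A vector $\psi$ divides $X$ into Laguerre cells, according to the index that maximizes $G(x,y_i,\psi_i)$. If $H_i(\psi)$ is the mass of the $i$th cell, the equation reads
\[ H(\psi)=\nu. \]
In economic terms, $\psi$ is a list of prices, $H(\psi)$ is the resulting demand and $\nu$ is the supply.

\subsection*{Newton methods.}
For optimal transport, Kitagawa, M\'erigot and Thibert \cite{KMT} proved that a damped Newton algorithm converges globally, with local order $1+\theta$ when $\rho\in\Class^{0,\theta}$. They assume a condition of Ma--Trudinger--Wang type, a convexity property of the domain and a Poincar\'e inequality. Bansil and Kitagawa \cite{BK} avoid the last assumption through a regularized problem with storage fees.

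Gallou\"et, M\'erigot and Thibert \cite{GMT} extended the algorithm to generated Jacobian equations. They assume that $G$ is $\Class^2$, that $\rho$ is continuous on $X$, and that $\operatorname{int}(X)\cap\{\rho>0\}$ is connected. They also need two \emph{genericity} conditions: for every $\psi$, the points where three functions $G(\cdot,y_i,\psi_i)$ agree, and the points of $\partial X$ where two agree, form $\mathcal H^{d-1}$-negligible sets. Then $H$ is $\Class^1$, and the algorithm converges linearly at a rate obtained by compactness. Their experiments display a faster convergence.

\subsection*{Global complexity.}
The bounds given for coordinate-wise methods in \cite{Kit,AG,GM} grow like a power of the inverse of the tolerance $\eps$. Very recently, fixed points of $\ell^1$-contractions were shown to be computable in polynomial time \cite{L1,Lp}; see also \cite{FK}. When $H$ is Lipschitz, the map $\psi\mapsto\psi+t(H(\psi)-\nu)$ is $\ell^1$-nonexpansive for small $t>0$. We therefore do not claim as new the existence of some algorithm that is polynomial in $N$ and $\log(1/\eps)$. Our aim is a Newton method with an explicit bound of this kind, in which the dependence on $\eps$ then improves to $\log\log(1/\eps)$.

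\subsection*{Contribution.}
Our algorithm takes ordinary damped Newton steps, and calls a safeguard only when no step of length at least $N^{-3}$ is acceptable. Theorem~\ref{th:main} gives three estimates, none of which needs genericity or a Ma--Trudinger--Wang condition.
\begin{itemize}
\item For $G\in\Class^1$ and any bounded density, the convergence is linear, at a rate $1-c/N^3$ per linear system, where $c$ is an absolute constant.
\item For $G\in\Class^{1,1}$ and $\rho\in BV$, under a connectedness assumption, the error after $k$ iterations is at most $(C/k)^{k/(N-1)}$ for \emph{every} $\nu$.
\item For $G\in\Class^{1,1}$ and $\rho\in BV$, with no condition on the support, the convergence is \emph{quadratic for almost every} $\nu$. The number of steps before the quadratic phase is bounded explicitly.
\end{itemize}
The last two estimates rest on Proposition~\ref{prop:dc}: although $H$ need not be differentiable, it is locally a difference of convex functions. They also apply to the original algorithm of \cite{GMT} whenever it converges. Remark~\ref{rem:sharp} shows that quadratic convergence for every $\nu$ is false, and that the first estimate fails without a safeguard. We do not know whether the exponent $3$ is optimal, nor whether the original algorithm always converges without genericity.

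Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:num} contains the analysis, and Section~\ref{sec:app} treats the near-field reflector.

\section{The semi-discrete equation}\label{sec:setting}

Let $X$ be a compact subset of a bounded open set $\Omega\subset\R^d$, and let $\mu=\rho\,dx$ be a probability measure with $\rho=0$ outside $X$. Let $Y=\{y_1,\dots,y_N\}$ with $N\ge2$. The target $\nu$ belongs to the open simplex $\Sigma=\{\nu\in\R^N\mid \nu_i>0,\ \sum_i\nu_i=1\}$.

\smallskip\noindent\textbf{Notations.} We set $n=N-1$ and $G_i(x,v)=G(x,y_i,v)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the associated operator norm and $\1_S$ for the indicator of $S$. Inequalities between vectors are coordinate-wise.

\subsection{Generating function}

\begin{definition}\label{def:G}
A \emph{generating function} is a map $G:\Omega\times Y\times\R\to\R$, of class $\Class^1$ in $(x,v)$, such that
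\begin{gather}
\partial_vG<0, \tag{Mono}\label{Mono}\\
(y,v)\mapsto (G(x,y,v),\nabla_xG(x,y,v))\text{ is injective for each }x\in\Omega, \tag{Twist}\label{Twist}\\
\inf_{x\in\Omega}G(x,y,v)\to+\infty\text{ as }v\to-\infty,\text{ for each }y\in Y. \tag{UC}\label{UC}
\end{gather}
\end{definition}

These are the standing assumptions of \cite{GMT}, and we normalize the problem as is done there. Fix $\gamma\in\R$. By \eqref{UC} we can choose $\alpha<\gamma$, and then $\beta<\alpha$, so that $G_i(\cdot,\beta)>G_1(\cdot,\alpha)>G_i(\cdot,\gamma)$ on $X$ for all $i\geq 2$. After an affine change of the variable $v$, we have $\alpha\in(0,1)$ and
\begin{equation}\label{eq:box}
G_i(x,0)>G_1(x,\alpha)>G_i(x,1)\qquad (x\in X,\ i\ge2).
\end{equation}
From now on $\psi_1=\alpha$. We identify $\psi$ with $(\psi_2,\dots,\psi_N)\in\R^n$, and we put $Q=[0,1]^n$.

\subsection{Mass function}
Let
\[ \Lag_i(\psi)=\{x\in X\mid \forall j,\ G_i(x,\psi_i)\ge G_j(x,\psi_j)\},\qquad H_i(\psi)=\mu(\Lag_i(\psi)). \]
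We write $\hat H=(H_i)_{i\ge2}$ and $\hat\nu=(\nu_i)_{i\ge2}$, and we measure the error by
\[ \E(\psi)=\|H(\psi)-\nu\|_1 . \]
For $i\ne j$, let $g_{ij}(x,\psi)=G_i(x,\psi_i)-G_j(x,\psi_j)$. By \eqref{Twist}, the zero set of $g_{ij}(\cdot,\psi)$ is a $\Class^1$ hypersurface, hence negligible. Thus $\sum_iH_i=1$, and $H$ is continuous by dominated convergence. By \eqref{Mono}, $H_i$ is nondecreasing in $\psi_j$ for $j\neq i$. By \eqref{eq:box}, $\Lag_i(\psi)$ is empty if $\psi_i\ge1$, and $\Lag_1(\psi)$ is empty if some $\psi_i\le0$. In particular, all solutions of $H(\psi)=\nu$ lie in the interior of $Q$. We also need two standard facts.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $H_i(\psi)>H_i(\psi')$ for all $i\ge2$, then $\psi\le\psi'$.

\textup{(b)} For every $\eta\ge0$ there is $a\in Q$ such that $H_i(a)+\eta(1-a_i)=\nu_i$ for all $i\ge2$.
\end{lemma}

\begin{proof}
(a) Let $S=\{i\mid\psi_i>\psi_i'\}$. The union of the cells $\Lag_i(\psi)$, $i\in S$, is contained in that of the cells $\Lag_i(\psi')$, $i\in S$. This contradicts the hypothesis unless $S$ is empty.

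(b) Consider the points $\psi\in Q$ such that $H_i(\psi)+\eta(1-\psi_i)\le\nu_i$ for all $i\ge2$. They form a compact set, which contains $(1,\dots,1)$ and is stable under coordinate-wise minimum. Let $a$ be its least element. Since $H_1(a)\ge\nu_1>0$, every $a_i$ is positive. If the $i$th inequality were strict, we could lower $a_i$ slightly and remain in the set.
\end{proof}

We will refer to the following assumptions.
\begin{itemize}
\item[(Lip)] $L\ge1$ and $\|H(\psi)-H(\psi')\|_1\le L\|\psi-\psi'\|_\infty$ for all $\psi,\psi'\in Q$.
\item[(BV)] The first derivatives of $G$ are locally Lipschitz, and $\rho\in BV(\R^d)$.
\item[(Conn)] There is a connected open set $Z\subset\Omega$ with $\mu(Z)=1$, such that $\rho$ has a positive essential lower bound on each compact subset of $Z$.
\end{itemize}
Assumption (BV) allows jumps, holes and disconnected supports. Assumption (Conn) holds for the continuous densities of \cite{GMT} with $\mu(\partial X)=0$.

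\section{Resolution of the equation}\label{sec:num}

We first prove the regularity of $H$. We then study one Newton step near a solution, construct the safeguard, and combine the two.

\subsection{Regularity of $H$}
By \eqref{Twist} and compactness, there is $\sigma\in(0,1]$ such that
\[ |g_{ij}(x,\psi)|+|\nabla_xg_{ij}(x,\psi)|\ge\sigma\qquad(x\in X,\ \psi\in Q,\ i\ne j). \]
Fix $r_0\in(0,1]$ such that the closed $r_0$-neighborhood $X'$ of $X$ lies in $\Omega$. Let $B\ge1$ bound the gradients of the $G_i$ on $X'\times[-1,2]$ and, under (BV), the Lipschitz constants of these gradients. We denote by $C_0$ any constant that depends only on $d$, $r_0$, $B$ and $|\D\rho|(\R^d)$.

\begin{proposition}\label{prop:dc}
\textup{(a)} If $\rho$ is bounded, then $H$ is Lipschitz near $Q$.

\textup{(b)} Assume \textup{(BV)}. There are $r\le1\le K$, with $K+1/r\le C_0(N/\sigma)^{13}$, such that for every $\psi^0\in Q$ one can write
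\[ H_i=p_i-q_i\quad\text{on }U=\{\psi\mid\|\psi-\psi^0\|_\infty<r\},\qquad 1\le i\le N, \]
where the $2N$ functions $p_i,q_i$ are convex and their Lipschitz constants add up to at most $K$. In particular, \textup{(Lip)} holds with $L=\sqrt nK$.
\end{proposition}

\begin{proof}
The idea is to slice the cells along lines on which they are intervals.

\smallskip\noindent\textbf{Step 1. A direction transverse to all nearby interfaces.}
Fix $x_0\in X$ and $\psi^0\in Q$. Consider the pairs $i\ne j$ with $|g_{ij}(x_0,\psi^0)|\le\sigma/2$. They satisfy $|\nabla_xg_{ij}(x_0,\psi^0)|\ge\sigma/2$. For a given $q\ne0$, the proportion of unit vectors $e$ with $|\langle e,q\rangle|<t|q|$ is at most $C_dt$. Hence there is a unit vector $e$ such that $|\partial_eg_{ij}(x_0,\psi^0)|\ge2s$ for all these pairs, where $s=c_d\sigma/N^2\le\sigma$.

By uniform continuity, there is $R\in(0,r_0]$, independent of $x_0$ and $\psi^0$, such that these pairs satisfy
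\[ |\partial_eg_{ij}(x,\psi)|\ge s\qquad\text{if }|x-x_0|\le R\text{ and }\|\psi-\psi^0\|_\infty\le R. \]
Under (BV) we can take $R=\min(r_0,s/(4B))$. We set $r=sR/(20B)$.

Call a pair \emph{active} if $|g_{ij}(x_0,\psi^0)|\le4Br$, and note that $4Br\le\sigma/2$. On $\B(x_0,r)\times U$, the function $g_{ij}$ has a constant sign if the pair is not active, and $|g_{ij}|\le8Br$ if it is. Let $\Delta=\B(x_0,r)\cap(x_0+e^\perp)$. Since $8Br/s<R/2$, for an active pair and $(x',\psi)\in\Delta\times U$ the strictly monotone function $t\mapsto g_{ij}(x'+te,\psi)$ has a unique zero $t_{ij}(x',\psi)$ in $(-R/2,R/2)$. By the implicit function theorem, $t_{ij}$ is $\Class^1$ and
\[ \nabla_\psi t_{ij}=-\frac{\nabla_\psi g_{ij}}{\partial_eg_{ij}}(x'+t_{ij}e,\psi). \]
Thus $|\nabla_\psi t_{ij}|\le2B/s$. Under (BV), the same formula shows that $\nabla_\psi t_{ij}$ is Lipschitz in $\psi$, with a constant $\Lambda=C_0s^{-3}$.

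\smallskip\noindent\textbf{Step 2. A formula for the masses.}
Take the partition of unity formed by the tensor-product hat functions of a grid of mesh $r/(3\sqrt d)$. Each of its elements $\chi$ whose support meets $X$ is supported in a ball $\B(x_0,r)$ with $x_0\in X$. For such an element, apply Step 1 and put
\[ P(x',t)=\int_{-\infty}^t(\chi\rho)(x'+t'e)\,dt'. \]
Fix $i$. If $g_{ij}<0$ on $\B(x_0,r)\times U$ for some non-active pair, then $\chi\rho$ contributes nothing to $H_i$ on $U$. Otherwise, divide the indices $j$ that are active with $i$ into two sets $I^+$ and $I^-$, according to the sign of $\partial_eg_{ij}$. On the line through $x'$, and within the support of $\chi\rho$, the cell is given by $t\ge t_{ij}$ for $j\in I^+$ and $t\le t_{ij}$ for $j\in I^-$. Since $P(x',\cdot)$ is nondecreasing,
\begin{equation}\label{eq:slice}
\int_{\Lag_i(\psi)}\chi\rho=\int_\Delta\Big(\min_{j\in I^-}P\big(x',t_{ij}(x',\psi)\big)-\max_{j\in I^+}P\big(x',t_{ij}(x',\psi)\big)\Big)_+dx'.
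\end{equation}
Here an empty minimum is $P(x',+\infty)$ and an empty maximum is $0$. The formula holds however the interfaces overlap. If $\rho$ is bounded, then $P$ is uniformly Lipschitz in $t$, and (a) follows.

\smallskip\noindent\textbf{Step 3. Convex decomposition.}
Assume (BV). Let $V(x')$ be the essential variation of $t\mapsto(\chi\rho)(x'+te)$. The slicing theorem for $BV$ functions \cite[\S3.11]{AFP} gives
\[ \int_\Delta V(x')\,dx'\le|\D(\chi\rho)|(\R^d). \]
When $V(x')$ is finite, the slice is the difference of its positive and negative variations. These are nondecreasing, with values in $[0,V(x')]$. Integrating in $t$, we get $P=P^+-P^-$, where $P^\pm(x',\cdot)$ are convex and $V(x')$-Lipschitz. Each of them is a supremum of affine functions with slopes in $[0,V(x')]$, so both functions
\[ \psi\mapsto P^\pm\big(x',t_{ij}(x',\psi)\big)+\tfrac12V(x')\Lambda|\psi-\psi^0|^2 \]
are convex on $U$. Their difference is $P(x',t_{ij})$.

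Call \emph{cost} of a difference of two convex functions the sum of their Lipschitz constants. The decomposition above has cost at most $C_0\sqrt Ns^{-3}V(x')$. The classical identity (see \cite{Har})
\[ \max_j(a_j-b_j)=\max_j\Big(a_j+\sum_{k\ne j}b_k\Big)-\sum_kb_k \]
decomposes a maximum, and hence a minimum, with at most twice the sum of the costs. So the integrand of \eqref{eq:slice} has a decomposition of cost at most $C_0N^{3/2}s^{-3}V(x')$. Its two terms are measurable in $x'$ and bounded by a multiple of $V(x')$, so we may integrate them over $\Delta$.

Finally we sum over $i$ and $\chi$. We have
\[ \sum_\chi|\D(\chi\rho)|(\R^d)\le|\D\rho|(\R^d)+C_d/r\qquad\text{and}\qquad 1/r\le C_0s^{-2}. \]
The total cost is therefore at most $C_0N^{5/2}s^{-5}\le C_0(N/\sigma)^{13}$.
\end{proof}

\subsection{The Newton step near a solution}
We denote by $\partial\hat H(\psi)$ Clarke's generalized Jacobian, that is, the convex hull of the limits of $\D\hat H(\psi')$ as $\psi'\to\psi$ through points of differentiability. It reduces to $\D\hat H(\psi)$ where $H$ is $\Class^1$. It is compact and upper semicontinuous in $\psi$. In the setting of Proposition~\ref{prop:dc}(b), the $i$th row of each of its elements belongs to $\partial p_i(\psi)-\partial q_i(\psi)$ \cite[Chapter 2]{Cla}. For an invertible $J\in\partial\hat H(\psi)$, the \emph{full Newton step} is
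\[ \psi^+=\psi-J^{-1}(\hat H(\psi)-\hat\nu). \]
We write $\phi=\sum_i(p_i+q_i)$, which is convex and $K$-Lipschitz on $U$.

\begin{lemma}\label{lem:inv}
Assume \textup{(BV)} and \textup{(Conn)}, and let $H(a)=\nu$. For $\psi$ near $a$, the elements of $\partial\hat H(\psi)$ are invertible, with uniformly bounded inverses.
\end{lemma}

\begin{proof}
Let $S\subset\{2,\dots,N\}$ be nonempty, and set
\[ f(x,\psi)=\max_{i\in S}G_i(x,\psi_i)-\max_{j\notin S}G_j(x,\psi_j). \]
Since all $\nu_i$ are positive, $f(\cdot,a)$ takes both signs on $Z$. Its zero set is negligible, so the closures of $\{f(\cdot,a)>0\}$ and $\{f(\cdot,a)<0\}$ cover $Z$. By connectedness they meet in $Z$. Hence $f(\cdot,a)$ takes both signs in some open ball compactly contained in $Z$.

This ball contains a thin cylinder such that, for all $\psi$ near $a$, we have $f\le-c_1$ on one base and $f\ge c_1$ on the other, with $c_1>0$. For small $t>0$, replacing $\psi$ by $\psi-t\1_S$ increases $f$ by at least $c_2t$ on the cylinder. As $f$ is Lipschitz in $x$, each segment joining the bases parallel to the axis meets $\{-c_2t<f(\cdot,\psi)<0\}$ in a set of length at least $c_3t$. By Fubini's theorem and the lower bound on $\rho$,
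\[ \sum_{j\in S}\big(H_j(\psi-t\1_S)-H_j(\psi)\big)\ge ct, \]
with $c>0$ independent of $\psi$. Consequently, at points of differentiability near $a$, the matrix $J_{ji}=\partial H_j/\partial\psi_i$ satisfies
\[ J_{ji}\ge0\ \ (j\ne i),\qquad\sum_{j\ge2}J_{ji}\le0,\qquad\sum_{i,j\in S}J_{ji}\le-c\ \ \text{for all nonempty }S. \]
These inequalities pass to every $J\in\partial\hat H(a)$.

Suppose that $J^Tv=0$ for such a matrix and some $v\ne0$. We may assume $m=\max_jv_j>0$. Let $S=\{j\mid v_j=m\}$. For $i\in S$,
\[ 0=m\sum_{j\ge2}J_{ji}+\sum_{j\ge2,\ j\notin S}J_{ji}(v_j-m). \]
The first term and all terms of the last sum are nonpositive, so they vanish. Hence $\sum_{j\in S}J_{ji}=0$ for each $i\in S$, a contradiction. We conclude by compactness and upper semicontinuity.
\end{proof}

Superlinear convergence now follows from the theory of semismooth Newton methods \cite{QS}. Convexity also yields a rate, by a summation over scales reminiscent of the one-dimensional analysis in \cite{Rad}.

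\begin{proposition}[Every target]\label{prop:every}
Assume \textup{(BV)} and \textup{(Conn)}, and let $H(a)=\nu$. As $\psi\to a$, the error $\E(\psi)$ is comparable to $|\psi-a|$, and $|\psi^+-a|=o(|\psi-a|)$ uniformly in $J$. Moreover, any sequence of full Newton steps started close enough to $a$ satisfies $|\psi^k-a|\le(C/k)^{k/n}$ for some $C$ and all $k\ge1$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:dc}(b) with $\psi^0=a$, and write $\psi=a+\xi$. If $p$ is convex and $g\in\partial p(a+\xi)$, then
\[ 0\le\langle g,\xi\rangle-p(a+\xi)+p(a)\le p(a+2\xi)-2p(a+\xi)+p(a). \]
We apply this to each $p_i$ and $q_i$ and add. With $\xi=t\theta$, $|\theta|=1$, and $D_t(\theta)=(\phi(a+t\theta)-\phi(a))/t$, we obtain
\begin{equation}\label{eq:semi}
|\hat H(\psi)-\hat\nu-J\xi|\le2t\,\big(D_{2t}(\theta)-D_t(\theta)\big).
\end{equation}
On the unit sphere, the functions $D_t$ are $K$-Lipschitz, bounded by $K$ and nondecreasing in $t$. So they converge uniformly as $t\to0$, and the right-hand side of \eqref{eq:semi} is $o(t)$. Since $\psi^+-a=-J^{-1}(\hat H(\psi)-\hat\nu-J\xi)$, Lemma~\ref{lem:inv} gives the first two claims.

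Now let $\psi^k=a+t_k\theta_k$, where we may assume $t_k>0$. If $t_0$ is small, then $t_{k+1}\le t_k/2$ for all $k$. Put $\Delta_k=D_{2t_k}-D_{t_k}\ge0$. By \eqref{eq:semi}, we have $t_{k+1}/t_k\le C\Delta_k(\theta_k)$. The intervals $(t_k,2t_k)$ are disjoint, so $\sum_k\Delta_k\le2K$ at every point of the sphere.

The function $\Delta_k$ is at least $\Delta_k(\theta_k)/2$ within distance $\Delta_k(\theta_k)/(4K)$ of $\theta_k$. Its integral over the sphere is therefore at least $c\,\Delta_k(\theta_k)^n$. It follows that $\sum_k(t_{k+1}/t_k)^n\le C'$. The inequality of arithmetic and geometric means gives $(t_k/t_0)^n\le(C'/k)^k$.
\end{proof}

The next result uses no connectedness. It combines the maximal-function form of Alexandrov's theorem on convex functions with the area formula.

\begin{proposition}[Almost every target]\label{prop:ae}
Assume \textup{(BV)} and \textup{(Lip)}, and let $\delta\in(0,1)$. There are a set $\Sigma_\delta\subset\Sigma$ of relative measure at most $\delta$ and a number $\Theta\ge1$, with
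\[ \log\Theta\le C_0N\log\frac{NL}{\sigma\delta}, \]
such that the following holds for $\nu\in\Sigma\setminus\Sigma_\delta$. If $\psi\in Q$ and $0<\E(\psi)\le1/(2\Theta)$, then every $J\in\partial\hat H(\psi)$ is invertible, $\psi^+\in Q$, and
\[ \E(\psi^+)\le\Theta\,\E(\psi)^2 . \]
\end{proposition}

\begin{proof}
In this proof $C$ denotes absolute constants.

\smallskip\noindent\textbf{Step 1. The exceptional set.}
Divide $Q$ into $m^n$ cubes of side $1/m$, where $m=\lceil1/r\rceil$. On each cube, use the decomposition of Proposition~\ref{prop:dc}(b) attached to its center. If $\phi$ is differentiable at a point $a$ of the cube, then so are all the $p_i$ and $q_i$. In that case we set
\[ \phi_a(\xi)=\phi(a+\xi)-\phi(a)-\langle\nabla\phi(a),\xi\rangle\qquad(\|\xi\|_\infty<r/2). \]
Given $b>0$, call $a\in Q$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item $\phi$ is not differentiable at $a$, or $\phi_a(te_j)>bt^2$ for some coordinate vector $e_j$ and some $|t|<r/2$;
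\item $a$ is within distance $1/b$ of $\partial Q$;
\item $\D\hat H(a)$ exists and has a singular value smaller than $1/b$.
\end{enumerate}
On a line parallel to $e_j$, the second derivative of $\phi$ is a measure of mass at most $2K$. If $\phi_a(te_j)>bt^2$, this measure gives mass more than $b|t|$ to the interval of radius $|t|$ around $a$. By the Hardy--Littlewood maximal inequality, such points fill a length at most $CK/b$ of the line. Summing over lines, directions and cubes, we find that the points of types (1) and (2) have volume at most $CnK/(rb)$.

We have $|\det\D\hat H|\le L^n$ almost everywhere in $Q$, and $|\det\D\hat H|\le L^{n-1}/b$ at almost every point of type (3). By the area formula, the image of the bad set under $\hat H$ has volume at most $CnKL^n/(rb)$. The vectors $\hat\nu$ fill a simplex of volume $1/n!$. We take
\[ b=C\,n!\,nKL^n/(r\delta) \]
with $C>4$ large enough. Then the set $\Sigma_\delta$ of targets $H(a)\in\Sigma$ with $a$ bad has relative measure at most $\delta$.

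\smallskip\noindent\textbf{Step 2. Expansion at a solution.}
Let $\nu\notin\Sigma_\delta$. By Lemma~\ref{lem:basic}(b) there is a solution $a$, and it is not bad. For $|\xi|\le2/b<r/(2n)$, convexity gives
\[ \phi_a(\xi)\le\frac1n\sum_j\phi_a(n\xi_je_j)\le nb|\xi|^2. \]
Let $p$ be one of the functions $p_i,q_i$, and define $p_a$ in the same way as $\phi_a$. These remainders are nonnegative and add up to $\phi_a$. If $g\in\partial p(a+\xi)$ and $|\zeta|=|\xi|\le1/b$, then
\[ \langle g-\nabla p(a),\zeta\rangle\le p_a(\xi+\zeta)-p_a(\xi)\le4nb|\xi|^2, \]
so that $|g-\nabla p(a)|\le4nb|\xi|$.

Set $A=8n^2b$ and $J_*=\D\hat H(a)$, so that $\|J_*^{-1}\|\le A$. We have shown that, for $|\xi|\le1/A$ and $J\in\partial\hat H(a+\xi)$,
\begin{equation}\label{eq:taylor}
a+\xi\in Q,\qquad|\hat H(a+\xi)-\hat\nu-J_*\xi|\le A|\xi|^2,\qquad\|J-J_*\|\le A|\xi|.
\end{equation}

\smallskip\noindent\textbf{Step 3. Conclusion.}
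Let $\Theta=36nLA^4$, which satisfies the announced bound. Let $\psi$ be as in the statement. Put $t=3\E(\psi)$ and $w=-J_*^{-1}(1,\dots,1)$. Then $|tw|\le t\sqrt nA\le1/(2A^2)$ and $A|tw|^2\le t/2$. By \eqref{eq:taylor}, for every $i\geq 2$,
\[ H_i(a+tw)\le\nu_i-t/2<H_i(\psi)<\nu_i+t/2\le H_i(a-tw). \]
Lemma~\ref{lem:basic}(a) yields $a-tw\le\psi\le a+tw$. Hence $\xi=\psi-a$ satisfies $|\xi|\le3\sqrt nA\,\E(\psi)\le1/(2A^2)$. By \eqref{eq:taylor}, $J$ is invertible with $\|J^{-1}\|\le2A$, and
\[ |\psi^+-a|=\big|J^{-1}(\hat H(\psi)-\hat\nu-J\xi)\big|\le4A^2|\xi|^2\le36nA^4\E(\psi)^2\le1/A. \]
So $\psi^+\in Q$, and (Lip) gives the estimate.
\end{proof}

\subsection{A safeguard}
The safeguard applies damped Newton steps to a relaxed problem, in which each price is only known to lie in an interval of a grid. The relaxation is that of ascending auctions \cite{CK,Ber}. Solving a piecewise linear model along a monotone path and then refining the model is also the strategy of Fan and Kim \cite{FK}. The weight-doubling argument that drives the refinement appears in \cite{Lp}.

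Fix $\eta>0$. For each $i\ge2$, suppose that $[0,1]$ is divided into $4N$ intervals, and add the interval $[-1/\eta,0]$ on the left. A \emph{state} consists of:
\begin{itemize}
\item for each $i\ge2$, one of these intervals $[\ell_i,u_i]$ and a point $z_i$ in it;
\item nonnegative measures $\kappa_2,\dots,\kappa_N$ and $\pi_1,\dots,\pi_N$ on $X$.
\end{itemize}
We set $\ell_1=u_1=\alpha$ and $m_1=\pi_1$. For $i\ge2$, the mass assigned to $y_i$ and the residual are
\[ m_i=(u_i-z_i)\kappa_i+\pi_i,\qquad R_i=m_i(X)+\eta(1-z_i)-\nu_i . \]
Here $\pi_i$ is the mass that chose $y_i$ at the price $u_i$. The other part of $m_i$ chose $y_i$ at the price $\ell_i$, and is reassigned as $z_i$ grows.

Initially $[\ell_i,u_i]=[-1/\eta,0]$, $z_i=-1/\eta$ and $\kappa_i=0$ for $i\geq 2$, and $\pi_j=\mu|_{\Lag_j(u)}$ for all $j$. A \emph{relaxed Newton step} does the following.
\begin{enumerate}
\item Solve $M\xi=-R$, where $M_{ji}=\kappa_i(\Lag_j(u))-\delta_{ij}(\kappa_i(X)+\eta)$ for $i,j\ge2$.
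\item Take the largest $\tau\le1$ such that $z+\tau\xi\le u$. Replace $z$ by $z+\tau\xi$, and add $\tau\sum_{i\ge2}\xi_i\,\kappa_i|_{\Lag_j(u)}$ to $\pi_j$ for $1\le j\le N$.
\item If $\tau=1$, stop. Otherwise, for each $i\geq 2$ with $z_i=u_i$, replace $[\ell_i,u_i]$ by the next interval, then set $\kappa_i\leftarrow\pi_i/(u_i-\ell_i)$ and $\pi_i\leftarrow0$.
\end{enumerate}

\begin{lemma}\label{lem:relax}
These steps are well defined and stop after at most $4N^2$ linear systems. At the end, $[\ell_i,u_i]\subset[0,1]$, $R=0$, $\sum_im_i=\mu$, and for $1\le i\le N$,
\begin{equation}\label{eq:stable}
G_i(x,\ell_i)\ge\max_jG_j(x,u_j)\quad\text{for $m_i$-almost every }x.
\end{equation}
\end{lemma}

\begin{proof}
Initially $R\ge0$. The matrix $-M$ has nonpositive off-diagonal entries and column sums at least $\eta$. By a Neumann series, it has an inverse with nonnegative entries. So $\xi\ge0$, and all the measures remain nonnegative. Item (2) preserves $\sum_im_i=\mu$ and replaces $R$ by $R+\tau M\xi=(1-\tau)R\ge0$. Item (3) changes neither the $m_i$ nor $R$.

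By induction, $G_i(\cdot,u_i)\ge\max_jG_j(\cdot,u_j)$ holds $\pi_i$-almost everywhere, and $G_i(\cdot,\ell_i)\ge\max_jG_j(\cdot,u_j)$ holds $\kappa_i$-almost everywhere. Indeed, the $u_j$ only increase, and the old $u_i$ becomes the new $\ell_i$ when $\pi_i$ is turned into $\kappa_i$. This proves \eqref{eq:stable}.

If $u_i=1$, then $\Lag_i(u)$ is empty, so $\pi_i$ stays zero. In that case $z_i=1$ would give $R_i=-\nu_i<0$. Hence the next interval in item (3) always exists. Each step but the last advances an index, so there are at most $4Nn+1\le4N^2$ steps.

Finally, $R=0$ implies $m_1(X)\ge\nu_1>0$. If some $u_i$ were still $0$ at the end, then $\Lag_1(u)$ would have been empty throughout, and $m_1$ would vanish.
\end{proof}

Let $a$ be the point given by Lemma~\ref{lem:basic}(b) for this value of $\eta$. Let $\omega(h)$ be the supremum of $\|H(\psi)-H(\psi')\|_1$ over $\psi,\psi'\in Q$ with $\|\psi-\psi'\|_\infty\le h$.

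\begin{lemma}\label{lem:cross}
Let $h>0$. In the final state, either some interval $[\ell_i,u_i]$ of length greater than $h$ contains $a_i$, or $\|z-a\|_\infty\le\max(h,\omega(h)/\eta)$.
\end{lemma}

\begin{proof}
Suppose that the first alternative fails. Since $R=0$, we have
\[ m_i(X)-H_i(a)=\eta(z_i-a_i)\qquad(i\ge2). \]
Let $S=\{i\mid a_i<\ell_i\}$. Define $a'_i=a_i$ for $i\in S$ and $a'_j=\max(a_j,u_j)$ for $j\notin S$. Then $a'\in Q$ and $\|a'-a\|_\infty\le h$. For $i\in S$ and $j\notin S$, \eqref{eq:stable} gives
\[ G_i(x,a_i')>G_i(x,\ell_i)\ge G_j(x,u_j)\ge G_j(x,a'_j)\quad\text{for $m_i$-almost every }x. \]
So the measure $\sum_{i\in S}m_i\le\mu$ is concentrated on $\bigcup_{i\in S}\Lag_i(a')$. Therefore
\[ \eta\sum_{i\in S}(z_i-a_i)\le\sum_{i\in S}\big(H_i(a')-H_i(a)\big)\le\omega(h), \]
and every term on the left is positive.

Next let $T=\{i\mid a_i>u_i\}$. Define $a''_i=a_i$ for $i\in T$ and $a''_j=\min(a_j,\ell_j)$ for $j\notin T$. In the same way, $\sum_{j\notin T}m_j$ is concentrated on $\bigcup_{j\notin T}\Lag_j(a'')$. Passing to complements, we get $\sum_{i\in T}m_i(X)\ge\sum_{i\in T}H_i(a'')$, whence $\eta\sum_{i\in T}(a_i-z_i)\le\omega(h)$. The remaining indices satisfy $|z_i-a_i|\le h$.
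\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{Safeguard}$(\eps)$, for $0<\eps\le1$}\label{alg:safe}
\begin{algorithmic}[1]
\State $\eta\gets\eps/(4N)$, and $f_i\gets1$ on $[0,1]$ for $i\ge2$
\Loop
\State For each $i\geq 2$, divide $[0,1]$ into $4N$ intervals of equal $f_i$-mass
\State Run the relaxed Newton steps from the initial state to get $z,\ell,u$
\If{$\E(z)\le\eps$} \Return $z$ \EndIf
\State $f_i\gets f_i\cdot(1+\1_{[\ell_i,u_i]})/(1+\frac1{4N})$ for $i\ge2$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:safe}
Algorithm~\ref{alg:safe} terminates. Under \textup{(Lip)}, it solves at most $4N^2\big(1+12N\log(16NL^2/\eps^2)\big)$ linear systems.
\end{proposition}

\begin{proof}
Since $H$ is continuous, there is $h\in(0,1]$ with $\omega(\max(h,\omega(h)/\eta))\le\eps/2$. Under (Lip) we can take $h=\eps^2/(8NL^2)$. We also have $\E(a)\le2n\eta\le\eps/2$. By Lemma~\ref{lem:cross}, in each unsuccessful round some $[\ell_i,u_i]$ contains $[a_i-h/2,a_i]$ or $[a_i,a_i+h/2]$.

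Consider the pairs $(i,I)$ where $I$ is one of these two intervals and $I\subset[0,1]$. There are at most $2n$ of them. Let $W$ be the sum of $\log\int_If_i$ over these pairs. The $f_i$ remain probability densities, so $W\le0$. Initially $W\ge-2n\log(2/h)$. An unsuccessful round increases $W$ by at least
\[ \log2-2n\log\Big(1+\frac1{4N}\Big)>\frac16. \]
So there are at most $12n\log(2/h)$ such rounds, and we conclude by Lemma~\ref{lem:relax}.
\end{proof}

\subsection{Safeguarded damped Newton algorithm}
We can now state the method and the main result. In Algorithm~\ref{alg:main}, if $H$ is not Lipschitz near $\psi^k$, any matrix may be used for $J$.

\begin{algorithm}[ht]
\caption{Safeguarded damped Newton algorithm}\label{alg:main}
\begin{algorithmic}[1]
\Require any $\psi^0\in Q$, and a parameter $L\ge1$
\For{$k=0,1,\dots$, as long as $\E(\psi^k)>0$}
\State Pick $J\in\partial\hat H(\psi^k)$. If it is invertible, solve $Jw=\hat H(\psi^k)-\hat\nu$
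\State Look for the largest $\tau\in\{1,\frac12,\frac14,\dots\}$ such that
\[ \tau\ge N^{-3},\qquad\psi^k-\tau w\in Q,\qquad\E(\psi^k-\tau w)\le(1-\tfrac\tau2)\,\E(\psi^k) \]
\If{$J$ is invertible and $\tau$ exists} $\psi^{k+1}\gets\psi^k-\tau w$
\Else{} $\psi^{k+1}\gets\textsc{Safeguard}\big(\E(\psi^k)^2/(4NL)\big)$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

For $0<\eps\le1/2$, let $T(\eps)$ be the number of $n\times n$ linear systems treated until an iterate satisfies $\E(\psi^k)\le\eps$. This count includes the systems solved inside the safeguard.

\begin{theorem}[Linear, superlinear and quadratic convergence]\label{th:main}
Let $G$ be a generating function and let $\rho$ be any probability density on $X$. For every $\nu\in\Sigma$, Algorithm~\ref{alg:main} stops at a solution or satisfies $\E(\psi^k)\to0$.

Suppose moreover that $L$ satisfies \textup{(Lip)}. Such an $L$ exists if $\rho$ is bounded or if \textup{(BV)} holds.
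\begin{enumerate}
\item[(i)] For every $\nu\in\Sigma$, and with an absolute constant $C$,
\[ T(\eps)\le CN^3\log\frac{NL}\eps . \]
\item[(ii)] Assume \textup{(BV)} and \textup{(Conn)}. For every $\nu\in\Sigma$, all but finitely many iterations are full Newton steps, and there is a constant $C'$ such that
\[ \E(\psi^k)\le(C'/k)^{k/(N-1)}\qquad(k\ge1). \]
\item[(iii)] Assume \textup{(BV)}. For almost every $\nu\in\Sigma$, all but finitely many iterations are full Newton steps, and $\E(\psi^{k+1})=O(\E(\psi^k)^2)$. Moreover, for each $\delta\in(0,1)$ and all $\nu$ outside a set of relative measure at most $\delta$, which does not depend on $\psi^0$ or $\eps$,
\[ T(\eps)\le C_0N^4\log\frac{NL}{\sigma\delta}+\log_2\log_2\frac1\eps . \]
\end{enumerate}
\end{theorem}

\begin{proof}
Each call to the safeguard terminates by Proposition~\ref{prop:safe}. Since $\E\le2$, every iteration multiplies the error by at most $1-N^{-3}/2$. This proves convergence. The existence of $L$ is part of Proposition~\ref{prop:dc}.

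(i) There are at most $1+2N^3\log(2/\eps)$ iterations before the error is at most $\eps$, and each treats one system outside the safeguard. Let $\lambda_k=\log(4NL/\E(\psi^k))\ge1$. By Proposition~\ref{prop:safe}, a call at iteration $k$ solves at most $4N^2(1+48N\lambda_k)\le200N^3\lambda_k$ systems. The sequence $\lambda_k$ increases, and $\lambda_{k+1}\ge2\lambda_k$ after each call. So the values $\lambda_k$ at the calls made while $\E(\psi^k)>\eps$ add up to at most $2\log(4NL/\eps)$.

(ii) If the sequence is infinite, it has a cluster point $a$. This point is a solution, so it is interior to $Q$. By Proposition~\ref{prop:every}, in a small ball around $a$ the full step stays in the ball and at least halves the error. Hence the full step is always accepted once an iterate has entered that ball. The rate follows from the same proposition and (Lip), after enlarging the constant to absorb the shift of index.

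(iii) Take $\Sigma_\delta$ and $\Theta$ from Proposition~\ref{prop:ae}, and let $\nu\notin\Sigma_\delta$. By (i), the error is at most $1/(2\Theta)$ after $CN^3\log(2NL\Theta)$ systems. From then on the full step is accepted, and $\Theta\E(\psi^{k+1})\le(\Theta\E(\psi^k))^2$. After $j$ more steps the error is at most $2^{-2^j}$, which gives the bound on $T(\eps)$. Quadratic convergence thus holds outside the negligible set $\bigcap_{m\ge2}\Sigma_{1/m}$.
\end{proof}

\begin{remark}[The original algorithm]
Propositions~\ref{prop:every} and~\ref{prop:ae} do not involve the safeguard, and the full steps they describe also pass the line search of \cite{GMT} near the solution. So (ii) and the first assertion of (iii) hold for the unmodified algorithm whenever it converges to a solution. In particular, under the hypotheses of \cite{GMT} and for $\rho\in BV(\R^d)$, that algorithm converges quadratically for almost every $\nu$.
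\end{remark}

\begin{remark}[Cost of a step]
As in \cite{GMT}, masses and derivatives are assumed to be computed exactly. Each linear system comes with $O(\log N)$ Laguerre diagrams. A relaxed step costs more than an ordinary one, because the densities of $\kappa_i$ and $\pi_i$ with respect to $\mu$ are piecewise constant on the overlay of the at most $4N^2$ diagrams of the current round.
\end{remark}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $N=2$, let $X\subset\R^2$ be the disk of center $(1/2,0)$ and radius $2/5$, and take $G_1=1/2-v$, $G_2=x_1-v$ and $\alpha=1/2$. Both genericity conditions of \cite{GMT} hold. Let $\rho$ depend on $x_1$ only, and let $f$ be the density of the law of $x_1-1/2$. In the variable $t=\psi_2-1/2$, with solution $t_*$, the full Newton step is
\[ t^+-t_*=\frac1{f(t)}\int_{t_*}^t\big(f(t)-f(s)\big)\,ds . \]

(a) \emph{Quadratic convergence can fail, and the order $k\log k$ in \textup{(ii)} is optimal.} Take $t_*=0$ and $f(t)=c\,(1+1/\log(1/|t|))$ near $0$. This is compatible with (BV), (Conn) and the continuity of $\rho$. An integration by parts gives $t^+\sim t/\log^2(1/|t|)$. Hence $\log(1/|t_k|)\sim2k\log k$.

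(b) \emph{Connectedness is needed in \textup{(ii)}.} If $t_*=0$ and $f(t)=c|t|$ near $0$, then $t^+=t/2$.

(c) \emph{H\"older continuity cannot replace bounded variation in Proposition~\ref{prop:ae}.} Let $f$ be positive and continuous, and let $\bar f(t)$ be its mean between $t_*$ and $t$. A quadratic estimate near $t_*$ means that $f-\bar f=O(|t-t_*|)$. Since $\bar f'=(f-\bar f)/(t-t_*)$, it forces $f(t)-f(t_*)=O(|t-t_*|)$. For a Weierstrass function this fails at every $t_*$.

(d) \emph{Without a safeguard, \textup{(i)} is false.} Start from $f=1$ on $[-1/4,1/4]$, $t_*=0$ and $t_0=1/8$. Fix $k$ and $0<\zeta<1/(100k)$. At each of the first $k$ iterates of the algorithm of \cite{GMT} in turn, modify $f$ in a tiny neighborhood so that it equals $4$ at the iterate. We can keep $f$ continuous with values in $(1/2,4]$ on $[-1/4,1/4]$, leave all earlier evaluations unchanged, and change $H_2$ by at most $\zeta$ in total. With $e=|H_2-\nu_2|$, a step has length $\tau e/4$, and it is accepted only if $\tau e/2\le\tau e/4+2\zeta$. So these $k$ steps have length at most $2\zeta$, and the error stays bounded below, although $N$ and $L$ are fixed.
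\end{remark}

\section{Application to the near-field parallel reflector}\label{sec:app}

In this problem, a vertical beam of intensity $\rho$ leaves $X\subset\R^2\times\{0\}$, and a mirror must send the energy $\nu_i$ to a point $y_i$ of the same plane. For mirrors made of pieces of paraboloids, this is the equation $H(\psi)=\nu$ with
\[ G(x,y,v)=\frac1{2v}-\frac v2|x-y|^2, \]
see \cite{AG,GMT}. The convergence result of \cite{GMT} excludes three aligned targets and circular arcs in $\partial X$. It therefore covers neither a grid of pixels nor a round beam.

Suppose that $X$ and $Y$ lie in $\B(0,D)$. Take $\Omega=\B(0,D+1)$ and $0<v<1/(4D+2)$. As in \cite{GMT}, we identify this interval with $\R$ by a smooth increasing diffeomorphism.

\begin{corollary}
Let $Y$ be any finite set, let $h=\min(1,\min_{i\ne j}|y_i-y_j|)$, and let $\rho\in BV(\R^2)$. Run Algorithm~\ref{alg:main} with the constant $L$ of Proposition~\ref{prop:dc}\textup{(b)}. Then, for every $\nu$,
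\[ T(\eps)\le CN^3\log\frac N{h\eps}. \]
The convergence is quadratic for almost every $\nu$. Outside a set of targets of relative measure at most $\delta$,
\[ T(\eps)\le CN^4\log\frac N{h\delta}+\log_2\log_2\frac1\eps . \]
The constant $C$ depends only on $D$ and $|\D\rho|(\R^2)$.
\end{corollary}

\begin{proof}
The function $G$ is smooth, $\partial_vG<0$, and $G\to+\infty$ uniformly as $v\to0$. Put $g=G(x,y,v)$ and $p=\nabla_xG(x,y,v)=v(y-x)$. Then $|p|\le1/2$ and $g=(1-|p|^2)/(2v)$, so that
\[ v=\frac{1-|p|^2}{2g},\qquad y=x+\frac{2g\,p}{1-|p|^2}. \]
This proves \eqref{Twist}. The normalization \eqref{eq:box} and the constants $r_0$ and $B$ can be chosen in terms of $D$ alone. On the corresponding range of $v$, the value $g$ is bounded, so $y$ is a Lipschitz function of $(g,p)$. Hence we can take $\sigma=c(D)h$. The result now follows from Proposition~\ref{prop:dc} and Theorem~\ref{th:main}.
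\end{proof}

\end{document}
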